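\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\m}{\mathbf{m}}
\let\phi=\varphi

\begin{document}

\title{Traversally generic metrics are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Katz's conjecture that a generic non-trapping metric on a compact
manifold with boundary has a traversally generic geodesic flow. A conformal
change near the boundary is always enough, while moving the boundary is not.
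\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a paper from 1929, Morse~\cite{Morse} sorted the boundary points of a
manifold according to the order of contact of a generic vector field with the
boundary. Katz~\cite{KatzVersal} later gave a version of this picture that
follows whole trajectories. If every trajectory enters and leaves the manifold
in finite time, then a small perturbation of the field puts the tangencies of
each trajectory in general position with respect to one another. The resulting
fields are called traversally generic. Only finitely many patterns of tangency
occur for them in each dimension, and each pattern has a polynomial model.

Here we establish the same picture for geodesic flows, where only the metric
may be perturbed.

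\subsection{Holography of geodesic flows}

Let $M$ be a compact smooth manifold with boundary, of dimension $n\geq 2$. A
Riemannian metric on $M$ is non-trapping if no geodesic stays in $M$ for an
infinite time. Such metrics form an open set $\cG(M)$ in the $C^\infty$
topology. In his work on inverse scattering, Katz~\cite{KatzScattering}
introduced two subsets
\[
  \cG^{\ddagger}(M)\subset\cG^{\dagger}(M)\subset\cG(M).
\]
A metric lies in $\cG^\dagger(M)$ if its geodesic field on the unit tangent
bundle $SM$ is generic in the sense of Morse, and in $\cG^\ddagger(M)$ if this
field is traversally generic. The boundary is not assumed to be convex.

For metrics in $\cG^\dagger(M)$, Katz showed that the scattering map determines
$SM$ with its geodesic foliation up to homeomorphism, as well as the homology
of $M$ with its simplicial semi-norm. For metrics in $\cG^\ddagger(M)$, the
space of geodesics is a compact CW complex (see~\cite{KatzScattering}), and the
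numbers of its strata obey analogs of the Morse
inequalities~\cite{KatzAmenable}. These inequalities continue earlier work of
Alpert and Katz~\cite{AlpertKatz} on general flows.

Katz proved that both subsets are open and conjectured that they are dense in
$\cG(M)$ \cite[Theorem~2.2 and Conjecture~2.3]{KatzScattering}. The conjecture
for $\cG^\dagger(M)$ is repeated in~\cite{KatzBilliards}. The examples of
traversally generic metrics available in~\cite{KatzScattering} have a strictly
convex boundary.

\subsection{From vector fields to metrics}

The density theorem for vector fields does not settle the question, since a
field close to a geodesic field is rarely geodesic. The manifold $SM$ has
dimension $2n-1$ while a metric depends on $n$ variables, and a change of the
metric near a point affects all the directions through this point at once.

Closely related statements are known. The contact of straight lines with a
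generic surface was studied by Landis~\cite{Landis}, and the contact of a
generic submanifold with a family of model submanifolds by
Montaldi~\cite{Montaldi}. Petkov and Stoyanov~\cite{PS} use multijet
transversality to put billiard rays in general position. In all these works,
the ambient geometry is fixed and the submanifold moves. Local changes of the
metric along a geodesic are the main tool in the study of closed geodesics by
Klingenberg and Takens~\cite{KT} and Anosov~\cite{Anosov}. They were applied to
geodesics with boundary conditions in~\cite{BG,GK,KWX}. We will use both kinds
of perturbations.

\subsection{Multijet transversality}

A pattern of tangencies is a condition on the jets of an equation of
$\partial M$ at finitely many points of a geodesic. If these points are
distinct, the jets can be varied independently, and the argument behind
Mather's multijet transversality theorem applies. From dimension $3$ on, however,
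a geodesic can be tangent to the boundary twice at the same point, in two
different directions. We will see that this can produce a degeneracy that
survives every small motion of the boundary.

To remove it, we change the metric by a conformal factor. The jets of this
factor on $\partial M$ take care of each tangency separately. Its values
slightly inside $M$ deflect the geodesic between two tangencies, which makes
them independent whether or not they lie over the same point.

\subsection{Results}

Section~\ref{sec:transv} contains the transversality statement that we need.

Section~\ref{sec:fixed} deals with a fixed metric. By Theorem~\ref{th:domains},
a non-trapping domain without geodesic loops becomes traversally generic after
a small motion of its boundary. This covers all compact smooth domains of
Euclidean and hyperbolic spaces. The assumption on loops is not needed in
dimension $2$, and cannot be dropped in any higher dimension. We deduce in
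Corollary~\ref{cor:ball} that every closed connected Riemannian manifold
contains a ball with traversally generic complement.

Section~\ref{sec:conformal} deals with conformal changes. Our main result is
Theorem~\ref{th:main}, which proves Katz's conjecture, in all dimensions and
within each conformal class. In particular, for a generic non-trapping metric,
the multiplicities $m_1,\dots,m_k$ with which a geodesic meets the boundary
satisfy
\[
  (m_1-1)+\dots+(m_k-1)\leq 2n-2 .
\]
Corollary~\ref{cor:patterns} shows that every pattern allowed by this
inequality occurs in a stable way.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multijet transversality}\label{sec:transv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Mather's theorem~\cite[Proposition~3.3]{Mather} is about the jets of a map at
distinct points. Our points lie on a geodesic, they may coincide, and the
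geodesic may depend on the perturbation. We therefore go back to the parametric
argument on which the theorem rests (see~\cite{AR,GG}). We state it in a form
that does not require the perturbations to be effective everywhere.

Let $\cE$ be a separable Fr\'echet space, $C$ a finite-dimensional manifold,
and $E$ a map from an open subset of $\cE\times C$ to $\R^r$. Given $f\in\cE$
and a finite-dimensional subspace $V\subset\cE$, consider the map
\begin{equation}\label{eq:slice}
  (h,c)\longmapsto E(f+h,c),
\end{equation}
defined on an open subset of $V\times C$. We assume that these maps are smooth,
and that for each $V$ their value and their differential at $(0,c)$ depend
continuously on $(f,c)$. We say that $E$ is \emph{flexible} at $(f,c)$ if this
differential is onto for some $V$.

\begin{theorem}\label{th:transv}
There is a residual set of elements $f\in\cE$ with the following property: if
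$E(f,c)=0$ and $E$ is flexible at $(f,c)$, then $E(f,\cdot)$ is a submersion
at $c$.
\end{theorem}

\begin{proof}
Suppose that $E$ is flexible at $(f_0,c_0)$. By continuity, one subspace $V$
makes the differential onto at all points of an open neighborhood $\cU\times O$
of $(f_0,c_0)$. Choose a compact neighborhood $K\subset O$ of $c_0$. Let
$\mathcal B$ be the set of $f\in\cU$ such that $E(f,\cdot)$ has a zero in $K$
where it is not a submersion. It is closed in $\cU$.

For $f\in\cU$, the map~\eqref{eq:slice} is a submersion on the set where $h$ is
small and $c\in O$. Its zeros there form a manifold. If $h$ is a regular value
of the projection of this manifold to $V$, then $E(f+h,\cdot)$ is a submersion
at its zeros in $O$. By Sard's theorem there are such $h$ arbitrarily close to
$0$, so $\mathcal B$ is nowhere dense.

Since $\cE\times C$ is second countable, countably many of the sets
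$\cU\times\operatorname{int}K$ cover all the points where $E$ is flexible. We
take the complement of the union of the corresponding sets $\mathcal B$.
\end{proof}

Below, $\cE$ will be a space of smooth functions with support in a fixed
compact set. The map $E$ will be built from derivatives of these functions and
from the flow of a vector field depending affinely on their first derivatives.
The regularity assumptions then follow from the smooth dependence of solutions
of differential equations on parameters. Recall also that a countable
intersection of residual subsets of $\cE$ is dense.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic tangencies for a fixed metric}\label{sec:fixed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Tangencies}

Let $(N,g)$ be a Riemannian manifold without boundary, of dimension $n\geq2$. A
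\emph{domain} is a compact set $M=\{z\leq0\}$, where $z\colon N\to\R$ is smooth
and has $0$ as a regular value. Every compact Riemannian manifold with boundary
is a domain in the manifold obtained by attaching an open collar.

Write $\pi\colon SN\to N$ for the unit tangent bundle, $v$ for the geodesic
field and $\Phi^t$ for its local flow. We define functions on $SN$ by
\[
  z_0=z\circ\pi,\qquad z_{j+1}=dz_j(v).
\]
Thus $z_j(w)$ is the $j$-th derivative of $z$ along the geodesic with initial
velocity $w$. The \emph{multiplicity} of $w$ is the least $m$ such that
$z_m(w)\neq0$, or $\infty$ if there is none. A \emph{tangency} is a vector of
multiplicity at least $2$. The vectors of multiplicity at least $m$ form
Morse's stratum
\[
  \partial_m=\{z_0=\dots=z_{m-1}=0\}.
\]
A \emph{trajectory} is a maximal orbit segment contained in
$SM=\pi^{-1}(M)$. It continues through the points where it touches the boundary
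from inside, and it may be reduced to a point.

\begin{definition}[\cite{KatzVersal,KatzScattering}]\label{def:generic}
The metric is \emph{boundary generic} on $M$ if, for every $m\geq1$, the
differentials $dz_0,\dots,dz_{m-1}$ are linearly independent along
$\partial_m$.

It is \emph{traversally generic} on $M$ if it is non-trapping and boundary
generic, and every trajectory has the following property. Let $w_1,\dots,w_k$
be its points over $\partial M$, and $m_1,\dots,m_k$ their multiplicities. Use
the flow to identify all the quotients $T_{w_i}SN/\R v$ with one space $Q$, and
let $Q_i\subset Q$ be the image of $T_{w_i}\partial_{m_i}$. Then the map
$Q\to\bigoplus_iQ/Q_i$ is onto.
\end{definition}

\begin{remark}\label{rem:rescale}
Katz states the first condition inductively, by asking $v$ to define a section
of $T\partial_{m-1}/T\partial_m$ over $\partial_m$ that is transverse to zero
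(here $\partial_0=SN$). This is the same condition, because $dz_{m-1}$
trivializes this line bundle and turns the section into $z_m$.

Multiplying $v$ by a positive function does not change its orbits, nor the
ideal generated by $z_0,\dots,z_{m-1}$. Hence neither condition depends on the
parametrization of the geodesics.
\end{remark}

\subsection{Conditions}

Let $\m=(m_1,\dots,m_k)$ be a sequence of positive integers. For $w\in SN$ and
times $0=t_1<t_2<\dots<t_k$ at which the flow is defined, we put
$w_i=\Phi^{t_i}(w)$ and
\begin{equation}\label{eq:E}
  E_\m(w,t_2,\dots,t_k)=\bigl(z_j(w_i)\bigr)_{1\leq i\leq k,\ 0\leq j<m_i}.
\end{equation}
A zero of $E_\m$ is \emph{exact} if each $w_i$ has multiplicity exactly $m_i$.
At such a zero, we consider the covectors
\begin{equation}\label{eq:xi}
  \xi_{ij}=(dz_j)_{w_i}\circ D_w\Phi^{t_i}\in T^*_wSN,
  \qquad 1\leq i\leq k,\quad 0\leq j\leq m_i-2,
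\end{equation}
and we call the points $w_1,\dots,w_k$ \emph{independent} if these covectors
are linearly independent. Points of multiplicity $1$ contribute no covector.
All the $\xi_{ij}$ vanish on $v$ and $\dim SN=2n-1$, so independence implies
\begin{equation}\label{eq:bound}
  \sum_{i=1}^k(m_i-1)\leq 2n-2 .
\end{equation}

\begin{lemma}\label{lem:conditions}
\leavevmode
\begin{enumerate}
\item The metric is boundary generic if and only if all the maps $E_\m$ with
$k=1$ are submersions at their zeros. In this case all multiplicities are at
most $2n-1$.
\item The map $E_\m$ is a submersion at an exact zero if and only if
$w_1,\dots,w_k$ are independent.
\item A non-trapping, boundary generic metric is traversally generic if and
only if the tangencies of each trajectory are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$ we have $E_{(m)}=(z_0,\dots,z_{m-1})$, which gives (1).

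For (2), let $(c_{ij})$ be a linear form on the target of $E_\m$, and set
\begin{equation}\label{eq:p}
  p_i=\sum_{j<m_i}c_{ij}\,(dz_j)_{w_i}.
\end{equation}
Varying $w$ and then $t_2,\dots,t_k$, we see that $(c_{ij})$ vanishes on the
image of the differential if and only if
\[
  \sum_ip_i\circ D_w\Phi^{t_i}=0
  \qquad\text{and}\qquad p_i(v)=0\ \text{ for } i\geq2 .
\]
Evaluating the first equation on $v$ then gives $p_1(v)=0$ as well. At an exact
zero, $p_i(v)=c_{i,m_i-1}\,z_{m_i}(w_i)$ vanishes if and only if
$c_{i,m_i-1}=0$. So the forms that vanish on the image are precisely the linear
relations between the $\xi_{ij}$.

For (3), the annihilator of $Q_i$ consists of the combinations of
$dz_0,\dots,dz_{m_i-1}$ at $w_i$ that vanish on $v$. Under the identifications
given by the flow, the $\xi_{ij}$ with $j\leq m_i-2$ form a basis of it. The
map $Q\to\bigoplus Q/Q_i$ is onto if and only if the sum of these annihilators
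is direct.
\end{proof}

\subsection{Local models}

Consider a compact trajectory whose multiplicities are finite, and list them in
order. The function $z$ changes sign along a geodesic exactly at the points of
odd multiplicity. Hence the list $(m_1,\dots,m_k)$ is of one of two kinds:
\begin{itemize}
\item $k=1$ and $m_1$ is even;
\item $k\geq2$, $m_1$ and $m_k$ are odd, and the other entries are even.
\end{itemize}
We call such a list a \emph{pattern}. For $n=2$, the patterns that
satisfy~\eqref{eq:bound} are
\[
  (1,1),\quad(2),\quad(1,2,1),\quad(3,1),\quad(1,3),\quad(1,2,2,1).
\]

\begin{lemma}\label{lem:model}
For every pattern $\m$ satisfying~\eqref{eq:bound}, there is a domain
$M\subset\R^n$ such that every metric on $M$ close enough to the Euclidean one
has a trajectory with pattern $\m$.
\end{lemma}

\begin{proof}
Take coordinates $(t,y_0,\dots,y_{n-2})$ and numbers $0=t_1<\dots<t_k$, and set
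\[
  z=P(t)+\sum_{l=0}^{n-2}y_l\,t^{2l},\qquad P(t)=\prod_{i=1}^k(t-t_i)^{m_i}.
\]
This function has no critical point. To get $M$, intersect $\{z\leq0\}$ with a
large ball whose boundary is transverse to $\{z=0\}$, and round the corners.
The interval $[t_1,t_k]$ of the $t$-axis is a trajectory with pattern $\m$.

The nearby lines are given by $y_l=a_l+b_lt$, and we may parametrize them by
$t$. On such a line,
\[
  z=P(t)+\sum_{l=0}^{n-2}\bigl(a_lt^{2l}+b_lt^{2l+1}\bigr).
\]
The sum is an arbitrary polynomial of degree at most $2n-3$, and $\xi_{ij}$ is
its $j$-th derivative at $t_i$. By Hermite interpolation and~\eqref{eq:bound},
these linear forms are independent. So $E_\m$ is a submersion at our zero, and
it has a nearby zero for every nearby metric. On a fixed small interval around
$t_i$, the $m_i$-th derivative of $z$ along the new geodesic does not vanish.
By Rolle's theorem, $z$ has only one zero in this interval, of multiplicity
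exactly $m_i$. Between these intervals $z$ remains negative, so the pattern is
unchanged.
\end{proof}

\subsection{Moving the boundary}

Fix a compact neighborhood $A$ of $\partial M$ in $N$, and let $\cE_A$ be the
space of smooth functions on $N$ with support in $A$. For small $f\in\cE_A$,
the set $M_f=\{z+f\leq0\}$ is a domain, and it is the image of $M$ under a
diffeomorphism $C^\infty$-close to the identity. Replacing $z$ by $z+f$
in~\eqref{eq:E}, we view $E_\m$ as a function of $f$ as well.

\begin{lemma}\label{lem:distinct}
For small $f$, the map $E_\m$ is flexible at every zero for which the points
$\pi(w_1),\dots,\pi(w_k)$ are distinct.
\end{lemma}

\begin{proof}
These points lie in the interior of $A$. The map $E_\m$ is affine in $f$. Its
linear part sends $f$ to the jets of order $m_i-1$ of $f\circ\gamma$ at the
times $t_i$, where $\gamma(t)=\pi(\Phi^t(w))$. Since $\gamma$ is an immersion,
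any jet at $t_i$ is obtained from a function supported in an arbitrarily small
neighborhood of $\gamma(t_i)$. We take these neighborhoods disjoint.
\end{proof}

\subsection{Geodesic loops}

A \emph{geodesic loop} is a non-constant geodesic arc whose two ends lie at the
same point. Its two end velocities cannot be opposite. Indeed,
$\dot\gamma(b)=-\dot\gamma(a)$ would give $\gamma(a+t)=\gamma(b-t)$ by
uniqueness of geodesics, and the velocity would vanish at $(a+b)/2$. Therefore:
\begin{equation}\label{eq:loops}
\parbox{0.82\textwidth}{the end velocities of a geodesic loop are linearly
independent, unless they are equal and the loop is a closed geodesic.}
\end{equation}
We now show that loops can defeat all motions of the boundary.

\subsubsection{A family of loops}

Let $n\geq3$, and let $N$ be the quotient of the Riemannian product
$\R\times S^{n-1}$ by the free involution $(s,p)\mapsto(-s,-p)$. For $s>0$ and
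orthonormal vectors $p,u\in\R^n$, consider the geodesic
\[
  \gamma_{s,p,u}(t)=\bigl((1-2t/\pi)\,s,\ p\cos t+u\sin t\bigr),
  \qquad 0\leq t\leq\pi .
\]
It projects to a simple loop of $N$ based at $x=[s,p]$. In
$T_{(s,p)}(\R\times S^{n-1})$, the initial velocity of this loop is
$(-2s/\pi,u)$ and the final one is $(2s/\pi,u)$.

Suppose that $z(x)=0$ and that the gradient of $z$ at $(s,p)$ is $(0,c\nu)$,
where $\nu$ is a unit vector orthogonal to $p$ and $u$. Then both ends of the
loop are tangencies. The gradient of the lift of $z$ at $(-s,-p)$ is
$(0,-c\nu)$. For a Jacobi field $J$ along $\gamma_{s,p,u}$, the component
$y=\langle J,(0,\nu)\rangle$ satisfies $y''=-y$, so that $y(\pi)=-y(0)$. Hence
\[
  dz(J(\pi))=-c\,y(\pi)=c\,y(0)=dz(J(0)).
\]
In the notation~\eqref{eq:xi} this reads $\xi_{20}=\xi_{10}$, and the two
tangencies are not independent.

\subsubsection{A domain that keeps one of these loops}

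\begin{lemma}\label{lem:example}
The manifold $N$ contains a non-trapping domain $M$ such that the metric is not
traversally generic on any domain $C^2$-close to $M$.
\end{lemma}

\begin{proof}
Fix orthonormal vectors $p,u,\nu$. Let $L$ be the image of $\gamma_{1,p,u}$ and
$x=[1,p]$. Let $B$ be the closed ball of small radius $\rho$ centered at
$[1,\,p\cos\rho+\nu\sin\rho]$. It meets $L$ only at $x$, and its normal line at
$x$ is spanned by $(0,\nu)$.

Since $L$ is a simple loop with a corner, it contains no geodesic of infinite
length. By compactness, the geodesic arcs in a thin enough neighborhood of $L$
have bounded length. Take a smooth such neighborhood, with boundary transverse
to $\partial B$, remove the interior of $B$, and round the corners. We get a
non-trapping domain $M$ that contains $L\setminus\{x\}$ in its interior. Near
$x$ we may take for $z$ the difference between $\rho$ and the distance to the
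center of $B$. The Hessian of $z$ is then negative definite on
$T_x\partial M$. In particular $\partial_sz(x)=0$ and $\partial_s^2z(x)<0$, so
$dz$ and $d(\partial_sz)$ are independent at $x$.

Let $z'$ be $C^2$-close to $z$. The equations $z'=\partial_sz'=0$ have a
solution $[s',p']$ close to $x$. The gradient of $z'$ there has the form
$(0,c'\nu')$, where $\nu'$ is a unit vector orthogonal to $p'$ and close to
$\nu$. Choose a unit vector $u'$ close to $u$ and orthogonal to $p'$ and
$\nu'$. Along $\gamma_{s',p',u'}$, the function $z'$ and its derivative vanish
at both ends. Its second derivative is negative on fixed intervals at both
ends, and $z'$ is negative on the rest of the loop by continuity. So this loop
is part of a trajectory of $\{z'\leq0\}$. Its two tangencies are not
independent, and we conclude by Lemma~\ref{lem:conditions}.
\end{proof}

\subsection{Statements}

\begin{theorem}\label{th:domains}
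Let $M$ be a domain in a Riemannian manifold $(N,g)$ of dimension $n\geq2$.
\begin{enumerate}
\item There are domains arbitrarily $C^\infty$-close to $M$ on which $g$ is
boundary generic.
\item Suppose that $M$ is non-trapping, and that $n=2$ or $M$ contains no
geodesic loop. Then there are domains arbitrarily $C^\infty$-close to $M$ on
which $g$ is traversally generic.
\end{enumerate}
For every $n\geq3$, statement (2) is false without the assumption on loops.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:transv} to the countably many maps $E_\m$, and take a
small $f\in\cE_A$ in all the resulting residual sets. By
Lemma~\ref{lem:distinct}, the maps $E_\m$ of $M_f$ are submersions at all the
zeros with distinct base points. The case $k=1$ gives (1).

The assumptions of (2) pass to $M_f$ for small $f$. Otherwise, letting $f$ tend
to $0$, we would obtain in the limit a geodesic of infinite length in $M$, or a
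geodesic loop in $M$. (The lengths of loops near $M$ are bounded below, so
loops cannot shrink to a point.) The tangencies of a trajectory of $M_f$ then
have distinct base points. This is clear if there are no loops. For $n=2$ it
follows from~\eqref{eq:loops}, since two tangencies over the same point are
proportional and $M_f$ contains no closed geodesic. Thus $E_\m$ is a submersion
at the exact zero formed by these tangencies, and Lemma~\ref{lem:conditions}
gives (2).

The last assertion is Lemma~\ref{lem:example}.
\end{proof}

Complements of balls in closed manifolds are a main source of examples
in~\cite{KatzScattering}. Katz makes them non-trapping by removing many small
balls and joining them, under an assumption on the existence of almost flat
triangulations \cite[Theorem~2.1]{KatzScattering}. We follow this construction.
Theorem~\ref{th:domains} replaces the assumption and supplies the genericity.

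\begin{corollary}\label{cor:ball}
Every closed connected Riemannian manifold $(N,g)$ of dimension $n\geq2$
contains a smooth closed ball $B$ such that $g$ is traversally generic on
$N\setminus\operatorname{int}B$.
\end{corollary}

\begin{proof}
Choose a smooth triangulation of $N$. Each $(n-1)$-simplex lies on the boundary
of a domain, obtained by extending the simplex slightly and thickening it. By
Theorem~\ref{th:domains}(1), a small diffeomorphism of $N$ moves one such
boundary so that all its multiplicities are at most $2n-1$. This is an open
condition, so we can treat the simplices one after the other. The
$(n-1)$-skeleton of the new triangulation then contains no geodesic arc.

Let $\delta>0$ be smaller than the injectivity radius. Every geodesic arc of
length $\delta$ meets an open $n$-simplex. The space of these arcs is compact,
so we can choose a smooth closed ball in each open $n$-simplex in such a way
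that every arc meets the interior of one of the balls. Join the balls by thin
tubes along a tree to form a single ball. The complement of its interior
contains no geodesic arc of length $\delta$, so it is non-trapping and has no
geodesic loop. Now apply Theorem~\ref{th:domains}(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic tangencies in a conformal class}\label{sec:conformal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now fix $M$ and $z$, and consider the metrics $e^{2\phi}g$ with
$\phi\in\cE_A$. Gradients, scalar products and the bundle $SN$ always refer to
$g$. The vertical subspace of $T_wSN$, that is, the kernel of $D_w\pi$, is
identified with $w^\perp\subset T_{\pi(w)}N$.

The connection of $e^{2\phi}g$ is related to that of $g$ by
\[
  \widetilde\nabla_YY=\nabla_YY+2\,d\phi(Y)\,Y-|Y|^2\,\nabla\phi .
\]
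So a curve with unit speed for $g$ is a reparametrized geodesic of $e^{2\phi}g$
if and only if
$\nabla_{\dot\gamma}\dot\gamma=\nabla\phi-d\phi(\dot\gamma)\dot\gamma$. The
velocities of these curves are the orbits of the field
\[
  v_\phi=v+u_\phi,\qquad u_\phi(w)=\nabla\phi-d\phi(w)\,w\in w^\perp,
\]
where $u_\phi$ is vertical and linear in $\phi$. By Remark~\ref{rem:rescale},
we may use $v_\phi$ in place of the geodesic field of $e^{2\phi}g$. In this
section, $\Phi^t$, $z_j$ and $E_\m$ are defined with $v_\phi$, and flexibility
refers to the variable $\phi$. Lemma~\ref{lem:conditions} holds with the same
proof. Note that
\begin{equation}\label{eq:second}
  D_w\pi\,(v_\phi(w))=w ,
\end{equation}
so that $z_0=z\circ\pi$ and $z_1(w)=dz(w)$ do not depend on $\phi$.

\subsection{Conditions at one point}

\begin{lemma}\label{lem:one}
For every $\phi\in\cE_A$ and $m\geq1$, the map $E_{(m)}=(z_0,\dots,z_{m-1})$ is
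flexible at each of its zeros.
\end{lemma}

\begin{proof}
Let $w$ be a zero and $x=\pi(w)$. We have $dz_0\neq0$, which settles the case
$m=1$. Let $m\geq2$. Then $\nabla z(x)\in w^\perp$ is a vertical vector on which
$dz_0$ vanishes and $dz_1$ does not. Thus variations of $w$ give all the
variations of $(z_0,z_1)$. It remains to find, for each $2\leq l<m$, a
variation of $\phi$ that changes $z_l(w)$ to first order, but not $z_j(w)$ for
$j<l$.

Choose a function $r$ with $r(x)=0$ and $dr(w)=1$, and $\psi\in\cE_A$ equal to
$z\,r^{l-2}$ near $x$. We regard vector fields as derivations. Since
$u_\psi z_0=0$, the variation of $z_j$ in the direction $\psi$ is
\begin{equation}\label{eq:variation}
  \frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
  (v_\phi+\varepsilon u_\psi)^jz_0
  =\sum_{b=1}^{j-1}v_\phi^{\,j-1-b}\,(u_\psi z_b).
\end{equation}
Along the orbit $t\mapsto\Phi^t(w)$ we have $r=t+O(t^2)$, $z=O(t^2)$ and
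$z_1=O(t)$. Hence, along this orbit,
\[
  \nabla\psi=t^{l-2}\,\nabla z+O(t^{l-1}).
\]
It follows that $u_\psi z_b=O(t^{l-2})$ for every $b$, and that
\[
  u_\psi z_1=\langle\nabla z,\nabla\psi\rangle-z_1\,d\psi(\Phi^t(w))
  =|\nabla z(x)|^2\,t^{l-2}+O(t^{l-1}).
\]
The terms of~\eqref{eq:variation} at $w$ are derivatives at $t=0$ of these
functions, of order $j-1-b$. They all vanish if $j<l$. For $j=l$ only the term
$b=1$ remains, and it equals $(l-2)!\,|\nabla z(x)|^2\neq0$.
\end{proof}

\subsection{Deflecting a geodesic}

The next lemma is the conformal form of a standard step in the perturbation of
geodesic flows (compare~\cite{Anosov,KT}). Let $w(t)=\Phi^t(w)$,
$0\leq t\leq T$, be an orbit segment, and $\gamma(t)=\pi(w(t))$.

\begin{lemma}\label{lem:deflect}
Let $0<\tau<T$. Suppose that $\gamma$ passes through $\gamma(\tau)$ only at
time $\tau$, and let $O\subset A$ be a neighborhood of this point. Let
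$p\in T^*_{w(T)}SN$ vanish on $v_\phi$, and on the variation of $\Phi^T(w)$ in
every direction $\psi$ supported in $O$. Then $p=0$.
\end{lemma}

\begin{proof}
Put $q(t)=p\circ D_{w(t)}\Phi^{T-t}$. Then $q(t)(v_\phi)=0$, and by variation
of constants our assumption reads
\begin{equation}\label{eq:duhamel}
  \int_0^Tq(t)\bigl(u_\psi(w(t))\bigr)\,dt=0 .
\end{equation}
Shrinking $O$, we may assume that it is a chart $I\times D$ with coordinates
$(s,y)$, where $I$ is an open interval around $\tau$ and $D$ an open ball
around $0\in\R^{n-1}$, and that $\gamma$ meets $O$ exactly along
$\gamma(t)=(t,0)$, $t\in I$. Let $Y$ be a vector field along $\gamma$,
orthogonal to $\dot\gamma$ and compactly supported in $I$. The covector
$\langle Y(t),\cdot\rangle$ has the form $\sum_b\alpha_b(t)\,dy_b$. Take
\[
  \psi(s,y)=\chi(y)\sum_b\alpha_b(s)\,y_b ,
\]
where $\chi$ is compactly supported in $D$ and equal to $1$ near $0$. Then
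$u_\psi(w(t))=Y(t)$ for all $t$. As $Y$ is arbitrary, \eqref{eq:duhamel} shows
that $q(t)$ vanishes on all vertical vectors for $t\in I$.

Let $W$ be a vertical vector field. For $t\in I$ we obtain
\[
  0=\frac{d}{dt}\,q(t)\bigl(W(w(t))\bigr)=q(t)\bigl([v_\phi,W]\bigr).
\]
For a function $h$ on $N$, we have $W(h\circ\pi)=0$, and by~\eqref{eq:second}
the function $v_\phi(h\circ\pi)$ is the restriction of $dh$ to $SN$. Hence
$[v_\phi,W](h\circ\pi)=-dh(W)$, where $W$ is read in $w(t)^\perp$. In other
words $D\pi[v_\phi,W]=-W$. So $v_\phi$ and the brackets $[v_\phi,W]$ project
onto a spanning set of $T_{\gamma(t)}N$. Together with the vertical vectors
they span $T_{w(t)}SN$. Therefore $q(t)=0$, and $p=0$.
\end{proof}

\subsection{Multiple tangencies}

\begin{lemma}\label{lem:multi}
Suppose that $e^{2\phi}g$ is boundary generic. Then $E_\m$ is flexible at every
zero for which $t\mapsto\Phi^t(w)$ is injective on $[0,t_k]$.
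\end{lemma}

\begin{proof}
If $E_\m$ is not flexible, there is a non-zero linear form $(c_{ij})$ that
vanishes on its derivatives in all the variables, including $\phi$. Define
$p_i$ by~\eqref{eq:p}, and let $a$ be the largest index such that some $c_{aj}$
is non-zero. Then $p_a\neq0$, because the metric is boundary generic. If $a=1$,
varying $w$ gives $p_1=0$, a contradiction. So $a\geq2$, and varying $t_a$
gives $p_a(v_\phi)=0$.

Consider the arc $\gamma(t)=\pi(\Phi^t(w))$, $0\leq t\leq t_a$. All
multiplicities are finite, so it meets $\partial M$ at finitely many times.
There are also finitely many pairs $t\neq t'$ with $\gamma(t)=\gamma(t')$.
Indeed, by~\eqref{eq:loops} and the injectivity assumption, the two velocities
at such a pair are independent, so the pair is isolated. Such pairs cannot
accumulate on the diagonal either, since $\gamma$ is an immersion. We can thus
choose $\tau\in(t_{a-1},t_a)$ such that $\gamma(\tau)$ is visited only once, is
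not on $\partial M$, and is close enough to $\gamma(t_a)$ to lie in the
interior of $A$.

Let $O\subset A$ be a neighborhood of $\gamma(\tau)$ whose closure misses
$\partial M$ and $\gamma([0,t_{a-1}])$. A variation $\psi$ supported in $O$
changes neither the functions $z_j$ near $\pi^{-1}(\partial M)$, nor the points
$w_1,\dots,w_{a-1}$. The coefficients $c_{ij}$ with $i>a$ are zero. So the
value of $(c_{ij})$ on the variation of $E_\m$ is the value of $p_a$ on the
variation of $w_a$, and the latter must vanish. Lemma~\ref{lem:deflect} with
$T=t_a$ now gives $p_a=0$, a contradiction.
\end{proof}

\begin{remark}
The points $\pi(w_i)$ need not be distinct in Lemma~\ref{lem:multi}. The
variations of Lemma~\ref{lem:one} act on all the branches of a geodesic through
a boundary point at the same time. This is why we use them only for one
tangency, and separate the tangencies away from the boundary.
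\end{remark}

\subsection{Main statement}

\begin{theorem}\label{th:main}
Let $M$ be a compact smooth manifold with boundary, of dimension $n\geq2$.
\begin{enumerate}
\item Let $g$ be any Riemannian metric on $M$, and $U$ a neighborhood of
$\partial M$. There are arbitrarily $C^\infty$-small functions $\phi$,
supported in $U$, such that $e^{2\phi}g$ is boundary generic and the tangencies
of every compact injective orbit segment in $SM$ are independent.
\item The sets $\cG^\ddagger(M)$ and $\cG^\dagger(M)$ are open and dense in
$\cG(M)$. They also meet each conformal class in an open and dense subset of
its non-trapping metrics.
\end{enumerate}
\end{theorem}

\begin{proof}
Realize $M$ as a domain in a manifold $N$ to which $g$ extends, and choose $A$
with $A\cap M\subset U$. Apply Theorem~\ref{th:transv} to all the maps $E_\m$,
and let $\phi\in\cE_A$ lie in all the resulting residual sets. Such functions
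are dense in $\cE_A$.

By Lemma~\ref{lem:one}, the maps $E_{(m)}$ are submersions at their zeros, so
$e^{2\phi}g$ is boundary generic. A compact injective orbit segment then has
finitely many tangencies. If there are any, they form an exact zero of some
$E_\m$. By Lemma~\ref{lem:multi}, the map $E_\m$ is flexible there, and by the
choice of $\phi$ it is a submersion there. Lemma~\ref{lem:conditions}(2) shows
that the tangencies are independent. This proves (1).

If $g$ is non-trapping, so is $e^{2\phi}g$ for small $\phi$
\cite[Lemmas~2.1 and~2.2]{KatzScattering}. All its trajectories are then
compact and injective, so it is traversally generic by
Lemma~\ref{lem:conditions}(3). This gives the density statements in (2). The
openness of $\cG^\dagger(M)$ and $\cG^\ddagger(M)$ in the space of all metrics
is~\cite[Theorem~2.2]{KatzScattering}.
\end{proof}

\begin{corollary}\label{cor:patterns}
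Let $n\geq2$ and let $(m_1,\dots,m_k)$ be a pattern. The following are
equivalent:
\begin{enumerate}
\item on some compact $n$-manifold, there is a non-empty open set of
non-trapping metrics that all have a trajectory with this pattern;
\item $\sum_i(m_i-1)\leq2n-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}, an open set as in (1) contains a traversally generic
metric, and~\eqref{eq:bound} gives (2). The converse is Lemma~\ref{lem:model},
since Euclidean domains are non-trapping.
\end{proof}

\bibliographystyle{plain}
\begin{thebibliography}{99}

\bibitem{AR}
R.~Abraham and J.~Robbin.
\newblock {\em Transversal mappings and flows}.
\newblock W.~A. Benjamin, 1967.

\bibitem{AlpertKatz}
H.~Alpert and G.~Katz.
\newblock Using simplicial volume to count multi-tangent trajectories of
traversing vector fields.
\newblock {\em Geom. Dedicata}, 180:323--338, 2016.

\bibitem{Anosov}
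D.~V. Anosov.
\newblock On generic properties of closed geodesics.
\newblock {\em Math. USSR-Izv.}, 21:1--29, 1983.

\bibitem{BG}
R.~G. Bettiol and R.~Giamb\`o.
\newblock Genericity of nondegenerate geodesics with general boundary
conditions.
\newblock \href{https://arxiv.org/abs/0910.4175}{arXiv:0910.4175}.

\bibitem{GK}
M.~Gerber and W.-K. Ku.
\newblock A dense G-delta set of Riemannian metrics without the finite blocking
property.
\newblock \href{https://arxiv.org/abs/1004.3593}{arXiv:1004.3593}.

\bibitem{GG}
M.~Golubitsky and V.~Guillemin.
\newblock {\em Stable mappings and their singularities}.
\newblock Graduate Texts in Mathematics 14. Springer, 1973.

\bibitem{KWX}
V.~Kaloshin, E.~L. Wyman, and Y.~Xi.
\newblock Kuznecov remainders and generic metrics.
\newblock \href{https://arxiv.org/abs/2507.06887}{arXiv:2507.06887}.

\bibitem{KatzVersal}
G.~Katz.
\newblock Traversally generic \& versal vector flows: semi-algebraic models of
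tangency to the boundary.
\newblock {\em Asian J. Math.}, 21:127--168, 2017.

\bibitem{KatzScattering}
G.~Katz.
\newblock Causal holography in application to the inverse scattering problems.
\newblock {\em Inverse Probl. Imaging}, 13:597--633, 2019.
\newblock \href{https://arxiv.org/abs/1703.08874}{arXiv:1703.08874}. Numbers
refer to the arXiv version.

\bibitem{KatzAmenable}
G.~Katz.
\newblock Applying Gromov's amenable localization to geodesic flows.
\newblock \href{https://arxiv.org/abs/1710.06151}{arXiv:1710.06151}.

\bibitem{KatzBilliards}
G.~Katz.
\newblock Holography of geodesic flows, harmonizing metrics, and billiards'
dynamics.
\newblock \href{https://arxiv.org/abs/2003.10501}{arXiv:2003.10501}.

\bibitem{KT}
W.~Klingenberg and F.~Takens.
\newblock Generic properties of geodesic flows.
\newblock {\em Math. Ann.}, 197:323--334, 1972.

\bibitem{Landis}
E.~E. Landis.
\newblock Tangential singularities.
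\newblock {\em Funct. Anal. Appl.}, 15:103--114, 1981.

\bibitem{Mather}
J.~N. Mather.
\newblock Stability of $C^\infty$ mappings: V, transversality.
\newblock {\em Advances in Math.}, 4:301--336, 1970.

\bibitem{Montaldi}
J.~Montaldi.
\newblock On generic composites of maps.
\newblock {\em Bull. London Math. Soc.}, 23:81--85, 1991.

\bibitem{Morse}
M.~Morse.
\newblock Singular points of vector fields under general boundary conditions.
\newblock {\em Amer. J. Math.}, 51:165--178, 1929.

\bibitem{PS}
V.~M. Petkov and L.~N. Stoyanov.
\newblock {\em Geometry of the generalized geodesic flow and inverse spectral
problems}.
\newblock Wiley, second edition, 2017.

\end{thebibliography}

\end{document}
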